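\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\KS{\operatorname{KS}}
\newcommand\Prym{\operatorname{Pr}}

\begin{document}
\title{Supersingular curves of genus five with a fixed-point-free involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booher and Pries conjectured that in every odd characteristic $p$, some smooth curve of genus 3 has an unramified double cover which is supersingular. They proved this for $p\equiv3\pmod 4$ and checked it for $p<100$. We prove the conjecture. The cover is found on a curve of non-ordinary Prym varieties inside the supersingular locus of abelian threefolds. A Riemann--Hurwitz inequality shows that this curve has too many supersingular points for all of them to be degenerate.
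\end{abstract}
\maketitle

\section*{Introduction}

A curve is supersingular if its Jacobian is isogenous to a product of supersingular elliptic curves. Such curves are usually found among coverings, whose Jacobians split into smaller pieces; the genus 4 case was settled in this way in \cite{KHS}. Booher and Pries \cite{BP} considered the unramified double covers $Y\to X$ of smooth curves of genus 3. Here $Y$ has genus 5, and its Jacobian is isogenous to the product of that of $X$ with the Prym surface $P$. The supersingular curves $X$ depend on two parameters, and the supersingularity of $P$ imposes two conditions. This led them to conjecture that a supersingular $Y$ of this kind exists over $\overline\FF_p$ for every odd $p$ \cite[Conjecture 1.1]{BP}.

They prove the conjecture for $p\equiv 3\pmod 4$, using a special family of curves with an automorphism of order 4, and they verify it by computer for the other primes below 100. As they explain, the count of parameters is not a proof, because all the solutions might be singular curves. Singular solutions do exist. One can attach a supersingular elliptic curve to a supersingular curve of genus 2, and take a cover which is non-trivial only on the former.

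Supersingular curves of genus 5 have since been obtained in all odd characteristics by Ray (see the introduction of \cite{Ku}) and by Kudo \cite{Ku}. The latter points out that his construction does not give the covers sought in \cite{BP}. The $p$-ranks of Prym varieties in genus 3 are studied in \cite{CE}. As far as we know, the conjecture has remained open in general for $p\equiv1\pmod4$.

Here we prove it. Our argument applies to all $p\ge17$, with no congruence condition, and we quote \cite{BP} for the five smaller odd primes. Instead of computing intersection multiplicities at the singular solutions, we bound them all at once by differentiating, as in Igusa's proof that the Hasse polynomial has simple roots \cite{Ig1}. The second conjecture of \cite{BP}, on ramified covers of genus 6, is not treated.

Section 1 gives a lower bound for the number of distinct supersingular members in a family of Prym surfaces of $p$-rank one. The bound holds unless the Kodaira--Spencer map degenerates, in which case the genus of the base is forced to be large.

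Section 2 recalls the ruled surfaces which parametrize supersingular abelian threefolds. We choose one with only finitely many decomposable points, and show that the Prym map is unramified at one of them.

Section 3 follows the curve of non-ordinary Pryms through this point. The Hodge index theorem excludes the degenerate case, and the bound of Section 1 gives the result.

\section{Prym surfaces of $p$-rank one}

We work over $k=\overline\FF_p$ with $p$ odd, and denote the absolute Frobenius map by $F$. A \emph{cover} is a connected \'etale double cover. For Prym varieties we refer to \cite{Mu}. Recall that an abelian surface is supersingular if and only if its $p$-rank is zero.

Let $\Delta$ be a smooth projective connected curve, and $Y\to X$ a cover of stable curves over $\Delta$, where $X$ has genus 3 and smooth generic fibre. Fix a finite set $Z\subset\Delta$ outside which the fibres are smooth. The Prym varieties $P_y$, $y\in\Delta$, form a semi-abelian scheme. Let $H$ be the anti-invariant part of the first relative hypercohomology of $\mathcal O_Y\to\omega_{Y/\Delta}$. It is a vector bundle of rank 4 with the following standard structures (\cite{Ka}, \cite{Il}).
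\begin{itemize}
\item The Gauss--Manin connection $\nabla$, with logarithmic poles along $Z$.
\item The Hodge subbundle $\EE$, with $H/\EE=\EE^\vee$.
\item The conjugate subbundle $\cC\simeq F^*\EE^\vee$. It is stable under $\nabla$, which induces on it the canonical connection of a Frobenius pull-back. This connection has no poles.
\end{itemize}
Outside $Z$, the subbundles $\EE$ and $\cC$ are Lagrangian for the cup product. The projection $\varphi:\cC\to\EE^\vee$ is the Hasse--Witt map, and $P_y$ is a supersingular abelian surface exactly when $\varphi\circ F^*\varphi$ vanishes at $y$. The map $\EE\to\EE^\vee\otimes\Omega_\Delta(\log Z)$ induced by $\nabla$ is the Kodaira--Spencer map, which we write as
$$\kappa:\Sym^2\EE\longrightarrow\Omega_\Delta(\log Z).$$
In Noether's formula for the degree of the Hodge bundle, both terms double on passing from $X$ to $Y$. Hence
\begin{equation}\label{hodge}
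\delta:=\deg\EE\quad\text{equals the degree of the Hodge bundle of }X.
\end{equation}

Suppose now that the generic Prym has $p$-rank one. Then $u=\ker\varphi=\EE\cap\cC$ is a line subbundle of both $\EE$ and $\cC$. Put $d=\deg u$ and $\ell=\EE/u$. Since $\EE$ and $\cC$ are Lagrangian, the image of $\varphi$ lies in the line subbundle $L=\ell^\vee\subset\EE^\vee$, of degree $d-\delta$. Let $M$ be the zero divisor of $\cC/u\to L$. Its multiplicity $M(y)$ is the order of vanishing of $\varphi$ at $y$, so its support consists of the points where $P_y$ is superspecial. As $\deg\cC=-p\delta$, we have
\begin{equation}\label{m}
m:=\deg M=2d+(p-1)\delta .
\end{equation}

Consider the two maps
$$\sigma:u\longrightarrow\cC/F^*L,\qquad
\beta:u\longrightarrow(\cC/u)\otimes\Omega_\Delta ,$$
the first induced by the inclusion and the second by $\nabla$. The map $\sigma$ is non-zero, because $\varphi\circ F^*\varphi\ne0$, and $P_y$ is supersingular at every zero of $\sigma$. By (\ref{m}), its zero divisor has degree
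$$-p\delta-p(d-\delta)-d=-(p+1)d=\tfrac{p+1}2\bigl((p-1)\delta-m\bigr).$$
The composite $\varphi\circ\beta$ is $\kappa(u,\cdot)$, so $\beta=0$ if and only if $\kappa(u,\cdot)=0$.

Assume first that $\beta\neq0$. Its zero divisor has degree
$$2g(\Delta)-2-p\delta-2d=2g(\Delta)-2-\delta-m.$$
Near a zero $y$ of $\sigma$, choose a horizontal basis $c_1,c_2$ of $\cC$ with $c_1$ spanning $F^*L$. Then $u$ is spanned by $c_1+fc_2$ for a function $f$, and $\sigma$, $\beta$ are given by $f$, $df$. So $\operatorname{ord}_y\sigma\le1+\operatorname{ord}_y\beta$, and summing over $y$ bounds the number of distinct zeros of $\sigma$ from below.

Assume next that $\beta=0$. Then $\kappa$ factors through $\ell^2$, which has degree $2\delta-2d=(p+1)\delta-m$. Let $y\in Z$, with local parameter $t$. The subbundles $\EE$ and $\cC$ coincide modulo $t^{M(y)}$, and $\nabla_{t\,d/dt}$ preserves both $\cC$ and $t^{M(y)}H$. Thus $\kappa$ vanishes modulo $t^{M(y)}$. We have proved the following.

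\begin{prop}\label{ineq}
Suppose that the generic Prym has $p$-rank one.

\emph{(i)} If $\kappa(u,\cdot)\ne0$, then the number of points $y\in\Delta$ at which $P_y$ is a supersingular abelian surface is at least
$$\tfrac{p+1}2\bigl((p-1)\delta-m\bigr)+\delta+m-(2g(\Delta)-2).$$

\emph{(ii)} If $\kappa(u,\cdot)=0$, then $\kappa$ factors through a map $\ell^2\to\Omega_\Delta(\log Z)$, where $\deg\ell^2=(p+1)\delta-m$. This map vanishes to order at least $M(y)$ at each $y\in Z$.
\end{prop}

\section{The Li--Oort surface}

We use the constructions of Moret-Bailly \cite{MB} and Li--Oort \cite[\S9.4]{LO}; see also \cite[\S3]{KYY} and \cite[\S8]{GH}. In this section $p\ge5$. Abelian varieties are principally polarized unless the contrary is clear, and \emph{decomposable} means a product as a polarized variety.

Let $A$ be superspecial. Its Hodge and conjugate filtrations coincide, which gives an isomorphism $F^*\Lie A\simeq(\Lie A)^\vee$. We write it as a non-degenerate form $(v,w)$ on $\Lie A$, $p$-linear in $v$ and linear in $w$. The factors of a product are orthogonal for this form. Consider a deformation of $A$ over $k[[t]]$ with Kodaira--Spencer class $\xi\in\Sym^2\Lie A$. To first order the conjugate filtration is constant and the Hodge filtration moves by $t\xi$. So the Hasse--Witt map is $\pm t\varphi_\xi$ modulo $t^2$, where $\varphi_\xi(v)$ is the contraction of $\xi$ with $(v,\cdot)$. This has two consequences.
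\begin{itemize}
\item[(a)] The entries of the Hasse--Witt matrix generate the maximal ideal of the universal deformation ring of $A$.
\item[(b)] If the deformation has $p$-rank zero, then $\varphi_\xi$ is nilpotent.
\end{itemize}

Now let $\dim A=3$. A line $v\subset\Lie A$ defines a subgroup $\alpha_v\simeq\alpha_p$. Put $A^+=A/\alpha_v$, and let $A^-$ be its dual. The composite
$$A^-\stackrel{b}{\longrightarrow}A\stackrel{b^\vee}{\longrightarrow}A^+$$
is a polarization whose kernel $\cK$ has order $p^2$. One has $\cK\simeq\alpha_p^2$ if and only if $(v,v)=0$. In that case every line $z\subset\Lie\cK$ gives a principally polarized threefold $A^-/\alpha_z$, and another factorization
$$A^-\stackrel{a}{\longrightarrow}A^-/\alpha_z\stackrel{a^\vee}{\longrightarrow}A^+$$
of the same polarization. These threefolds form the \emph{Moret-Bailly line} of $(A,v)$. The Hodge class $\lambda$ has degree $p-1$ on it.

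The equation $(v,v)=0$ defines a Fermat curve $B$ of degree $p+1$. As $v$ varies, the lines form a ruled surface $\cP\to B$, carrying a family $\cA$ of supersingular threefolds. We call $A$ its \emph{centre}. The condition $z=\ker db$ defines a section $T$, along which $\cA$ is constant and equal to $A$. We take two facts from the references above: $T^2=-2(p+1)$, and $\cA_x$ has $a$-number one for $x$ outside $T$ and finitely many fibres.

Let $\Phi$ be the class of a fibre. From $\lambda\cdot T=0$, $\lambda\cdot\Phi=p-1$ and $2g(B)-2=(p+1)(p-2)$, we find numerically
$$\lambda\equiv(p-1)\bigl(T+2(p+1)\Phi\bigr),\qquad
K_\cP\equiv-\tfrac2{p-1}\lambda+p(p+1)\Phi .$$
In particular $\lambda^2>0$. An irreducible curve $D\ne T$ has $T\cdot D\ge0$. So $\lambda\cdot D>0$ and $\Phi\cdot D\le\lambda\cdot D/(2p^2-2)$, whence
\begin{equation}\label{canon}
K_\cP\cdot D\le\tfrac12\,\lambda\cdot D .
\end{equation}

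We need the tangent spaces of $\cP$. Fix $x\in\cP$ and a tangent vector at $x$. For a family $A'$ of abelian varieties, let $\KS(A')\in\Lie A'\otimes\Lie A'^\vee$ be its Kodaira--Spencer class along this vector. Let $w\subset\Lie\cA_x$ be the line $\ker da^\vee$. Functoriality for $b^\vee$ and $a^\vee$ gives
\begin{equation}\label{funct}
(1\otimes db)\KS(A^+)=0,\qquad
(da^\vee\otimes1)\KS(\cA)=(1\otimes da)\KS(A^+).
\end{equation}
Since $da^\vee\circ da=db^\vee\circ db$, it follows that $(da^\vee\otimes da^\vee)\KS(\cA)=0$, that is, $\KS(\cA)\in w\cdot\Lie\cA_x$.

If the vector is tangent to the fibre, then $\KS(A^+)=0$, and so $\KS(\cA)\in w^2$. This class is non-zero if the vector is. Otherwise $\cA$ would be constant to first order, and by rigidity of homomorphisms so would be $a$ and its kernel $\alpha_z$.

Finally, suppose that $x\notin T$ and $\KS(\cA)=0$. The kernels of $da$ and $db$ are then distinct lines, so (\ref{funct}) gives $\KS(A^+)=0$. By rigidity, $b^\vee$ and its kernel $\alpha_v$ are constant to first order. The vector is therefore tangent to the fibre, and hence zero. This gives:

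\begin{prop}\label{tangent}
For $x\notin T$, the Kodaira--Spencer map embeds $T_x\cP$ into $w\cdot\Lie\cA_x$. For every $x$, it maps the tangent line of the fibre onto $w^2$.
\end{prop}

The prime-to-$p$ torsion of $\cA$ is constant. So the 36 even theta constants are defined on $\cP$, as sections of line bundles of class $\lambda/2$. An indecomposable threefold is the Jacobian of a smooth curve \cite{OU}. It has one vanishing even theta constant if the curve is hyperelliptic, and none otherwise. A decomposable threefold has at least six.

Let $D\subset\cP$ be an irreducible curve which does not consist of decomposable points, and let $\mu_x$ be its multiplicity at $x$. At most one theta constant vanishes identically on $D$. Counting the zeros of the others, we get
\begin{equation}\label{mult}
\sum_{x\text{ decomposable}}\mu_x\le\tfrac15\cdot\tfrac{35}2\,\lambda\cdot D=\tfrac72\,\lambda\cdot D .
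\end{equation}

We now choose the centre. Let $E$ be a supersingular elliptic curve, and $S$ an indecomposable superspecial surface, which exists by \cite{IKO}. Give $A_1=E\times S$ its model over $\FF_{p^2}$ with Frobenius endomorphism $-p$. The form on $\Lie A_1$ is then Hermitian over $\FF_{p^2}$, so it has a rational isotropic line $w\not\subset\Lie S$. Also $w\neq\Lie E$, as $\Lie E$ is not isotropic. Thus $w^2$ has a non-zero component in $\Lie E\otimes\Lie S$.

By Proposition \ref{tangent}, the Moret-Bailly line of $(A_1,w)$ therefore does not consist of decomposable points. By (\ref{mult}), it has at most $\frac72(p-1)$ of them. Its $p^2+1$ rational points have Frobenius endomorphism $-p$, so they are superspecial. Hence one of them is a superspecial indecomposable threefold $A_0$.

From now on, $\cP$ is the surface with centre $A_0$. The line just used is one of its fibres, so there is a point $x_1\notin T$ with $\cA_{x_1}=E\times S$.

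No curve in $\cP$ consists of decomposable points. Indeed, $T$ and each fibre contain a point representing $A_0$. Any other curve contains points of $a$-number one, whereas a supersingular product has $a$-number at least two. It follows that no theta constant vanishes identically on $\cP$, and that any two of them have finitely many common zeros, at most $\lambda^2/4$. There are $630$ pairs, and each decomposable point is a common zero of at least $15$ pairs. So
\begin{equation}\label{number}
\#\{\text{decomposable points of }\cP\}\le\tfrac{21}2\lambda^2 .
\end{equation}

Fix the section $\eta$ of $\cA[2]$ whose value at $x_1$ is a chosen point of order 2 of $E$. At an indecomposable point $x$, it defines a cover of the smooth curve with Jacobian $\cA_x$, and so a Prym surface $P_x$. Let us say that $x\in\cP$ is of \emph{elliptic type} if
$$\cA_x=E'\times S',\qquad\eta\in E'[2],$$
with $E'$ an elliptic curve and $S'$ a superspecial indecomposable surface. The point $x_1$ is of elliptic type. We examine the Prym map near such a point $x$.

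Let $\cN$ be the smooth moduli space of threefolds with level 4 structure. Let $\cN_2$ be the coarse moduli space of surfaces with level 2 structure. Since $P[2]=\eta^\perp/\eta$, the Prym construction gives a rational map $\Prym$ from $\cN$ to $\cN_2$, which depends only on the level 2 structure.

Any stable curve with Jacobian $E'\times S'$ is the union of $E'$ and a curve of genus 2. The cover is trivial on the latter, and its Prym is $S'$, with the level structure $\eta^\perp/\eta=S'[2]$. So the closure of the graph of $\Prym$ has a single point over $E'\times S'$, even if we compactify $\cN_2$. By Zariski's main theorem, $\Prym$ is a morphism near this point. For the same reason, its restriction to the locus of nearby products is the projection onto the second factor.

Only $\pm1$ act trivially on $S'[2]$, so the completion of $\cN_2$ at $S'$ is the deformation space of $S'$. The automorphism $(-1,1)$ of $E'\times S'$ preserves the level 2 structure, and acts by $-1$ on the summand $\Lie E'\otimes\Lie S'$ of the tangent space of $\cN$. Hence $d\Prym$ kills this summand, and is the projection
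$$\Sym^2\Lie\cA_x\longrightarrow\Sym^2\Lie S'.$$
Its kernel is $e\cdot\Lie\cA_x$, where $e$ spans $\Lie E'$.

Let $w$ now denote a generator of the line in Proposition \ref{tangent}. It satisfies $(w,w)=0$, because $\cK\simeq\alpha_p^2$, so it is not proportional to $e$. It does not lie in $\Lie S'$. Otherwise $E'$ would split off from $A^-$ and from every member of the fibre through $x$, including $A_0$. Thus $(w,e)\ne0$.

By Proposition \ref{tangent}, a non-zero vector of $T_x\cP$ killed by $d\Prym$ would have a class proportional to $\xi=w\otimes e+e\otimes w$. But
$$\varphi_\xi(w)=(w,w)e+(w,e)w=(w,e)w,$$
so $\varphi_\xi$ is not nilpotent. This contradicts (b), since every tangent vector of $\cP$ is tangent to a formal arc of supersingular threefolds. We conclude:

\begin{prop}\label{immersion}
At every point of elliptic type, the Prym map from $\cP$ to $\cN_2$ is regular and unramified, and its value is $S'$.
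\end{prop}

\section{A curve of non-ordinary Pryms}

Let $p\ge17$, and keep $\cP$, $\eta$ and $x_1$ as above. We will show that $P_x$ is supersingular for some indecomposable point $x\in\cP$. \emph{Suppose that there is no such point.}

We first choose a curve. If all the $P_x$ are non-ordinary, let $D$ be the fibre through $x_1$. Otherwise the non-ordinary locus is a divisor. It passes through $x_1$ by Proposition \ref{immersion}, and we let $D$ be one of its irreducible components through $x_1$. In both cases $D\ne T$, and the generic Prym along $D$ has $p$-rank one, by our assumption. Put $h=\lambda\cdot D>0$. We claim that
\begin{equation}\label{self}
D^2\le(p-1)h .
\end{equation}

This is clear if $D$ is a fibre. If $D$ lies in the hyperelliptic locus, it is a component of the divisor of a theta constant, and so $D^2\le h/2$.

In the remaining case, remove the finitely many decomposable points of $\cP$, and pass to a finite normal covering which carries a family of covers representing $\eta$. The Hodge class of the Pryms is rationally equivalent to $\lambda$, by the computation that gave (\ref{hodge}). Push forward the divisor of their Hasse invariant and divide by the degree of the covering. We obtain an effective $\mathbb Q$-divisor of class $(p-1)\lambda$ on $\cP$. The Torelli map is \'etale on the non-hyperelliptic locus, so there the family of covers exists \'etale locally on $\cP$. Hence $D$ has coefficient at least one in this divisor, which proves (\ref{self}).

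Let $\widetilde D$ be the normalization of $D$, of genus $\tilde g$. Let $r$ be the number of its points lying over decomposable points of $\cP$, and $N$ the number of decomposable points on $D$. Then (\ref{mult}) gives
\begin{equation}\label{branches}
N\le r\le\sum_{x\text{ decomposable}}\mu_x\le\tfrac72h ,
\end{equation}
and the adjunction formula with (\ref{canon}) gives
\begin{equation}\label{adj}
2\tilde g-2\le D^2+\tfrac12h-\sum_x\mu_x(\mu_x-1).
\end{equation}

Next we construct a family to which Section 1 applies. Define an open set $U\subset\widetilde D$ as follows. If $D$ lies in the hyperelliptic locus, $U$ is the set of indecomposable points. Otherwise it is the set where no theta constant vanishes. Its complement is non-empty and has at most $18h$ points.

By the Torelli theorem for families (\cite{OS}, \cite{La}), there is a smooth curve $X$ over $U$ whose Jacobian is $\cA|_U$ up to a quadratic twist. As $U$ is an affine curve over $k$, its Brauer group vanishes and its Picard group is divisible. So $\eta$ is represented by a line bundle on $X$ with trivial square, and defines a cover $Y\to X$ over $U$.

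Let $\Delta\to\widetilde D$ be the Galois covering, of degree $n$, obtained by adjoining the 4-torsion of the Jacobian of $Y$. It is \'etale over $U$, and tame because $p>2\cdot5+1$. The curves $X$ and $Y$ have stable models over $\Delta$ \cite{DM}, on which the Galois group acts. The model of $X$ is of compact type, so $Y\to X$ is still \'etale. Let $Z\subset\Delta$ be the set of points over decomposable points of $\cP$. By (\ref{hodge}), we have $\delta=nh$. Also $\kappa\ne0$, since the Prym map is unramified at $x_1$ and $\Delta\to D$ is separable.

We now bound $m$. By our assumption, the support of $M$ lies in $Z$. Let $y$ be a point of this support, over $x\in\cP$, with local parameter $t$. By (a), the family of Pryms is constant modulo $t^{M(y)}$. There are two possibilities.

Suppose that $P_y$ is decomposable. Igusa's form $\chi_{10}$, the product of the squares of the ten even theta constants \cite{Ig2}, vanishes at $y$ to order at least $2M(y)$. It is a section of $(\det\EE)^{10}$. It is not identically zero, because the Prym at $x_1$ is indecomposable. So these points contribute at most $5nh$ to $m$.

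Suppose that $P_y$ is indecomposable. If the cover were non-trivial on two components of $X_y$, then $P_y$ would have a toric part. So it is non-trivial on just one component, and $P_y$ is the product of the Prym of this component with the Jacobians of the others. This product is indecomposable only if that component is elliptic and the rest of $X_y$ is a smooth curve of genus 2. Hence $x$ is of elliptic type. By Proposition \ref{immersion}, the map $\Delta\to\cP$ is constant modulo $t^{M(y)}$. The points $y$ over $x$ thus contribute at most $n\mu_x$ to $m$.

Together with (\ref{branches}), this gives
\begin{equation}\label{mbound}
m\le5nh+\tfrac72nh\le9nh .
\end{equation}
It remains to exclude the two cases of Proposition \ref{ineq}.

\smallskip
\emph{First case: $\kappa(u,\cdot)\ne0$.} By (\ref{self}), (\ref{adj}) and the Riemann--Hurwitz formula,
$$2g(\Delta)-2\le n(2\tilde g-2+18h)\le\bigl(p+\tfrac{35}2\bigr)nh .$$
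The lower bound in Proposition \ref{ineq}(i) decreases with $m$. By (\ref{mbound}), the number of supersingular points on $\Delta$ is therefore at least
$$\Bigl(\frac{(p+1)(p-10)}2-p-\frac{15}2\Bigr)nh ,$$
which exceeds $38nh$ for $p\ge17$. But all these points lie in $Z$, and $\#Z\le nr\le\frac72nh$. This is a contradiction.

\smallskip
\emph{Second case: $\kappa(u,\cdot)=0$.} We have a non-zero Galois-equivariant map
$$\ell^2\longrightarrow\Omega_\Delta(\log Z),$$
which vanishes along $M$. Let $y\notin Z$ be a ramification point of $\Delta\to\widetilde D$. A generator $\gamma$ of its inertia group acts on the smooth curve $Y_y$, and this action of the inertia group is faithful. It acts on the Jacobian of $X_y$ by $\pm1$, since $\cA$ has good reduction. So $\gamma$ lifts either the identity or a hyperelliptic involution of $X_y$.

In both cases $\gamma^2$ is a deck transformation of $Y_y\to X_y$ with a fixed point, so $\gamma^2=1$. Consequently the ramification index is 2, and $\gamma$ acts by $+1$ on the fibre of $\ell^2$ and by $-1$ on the fibre of $\Omega_\Delta$. The map above must therefore vanish at $y$.

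Let $R$ be the number of these ramification points. Then
$$\deg\Omega_\Delta(\log Z)=n(2\tilde g-2+r)+R,$$
and our map has at least $m+R$ zeros. As $\deg\ell^2=(p+1)nh-m$, we obtain
$$(p+1)h\le2\tilde g-2+r .$$
Since $\mu\le\mu(\mu-1)+1$ for every integer $\mu$, the inequalities (\ref{branches}) and (\ref{adj}) now give
\begin{equation}\label{last}
(p+1)h\le D^2+\tfrac12h+N .
\end{equation}
From $N\le\frac72h$ we deduce $D^2\ge(p-3)h$. The Hodge index theorem gives $h^2\ge\lambda^2\,D^2$, so that $h\ge(p-3)\lambda^2$. On the other hand, (\ref{self}) and (\ref{last}) give $N\ge\frac32h$. Thus
$$N\ge\tfrac32(p-3)\lambda^2>\tfrac{21}2\lambda^2,$$
which contradicts (\ref{number}).

\smallskip
So there is an indecomposable point $x\in\cP$ with $P_x$ supersingular. The threefold $\cA_x$ is supersingular and is the Jacobian of a smooth curve. The Jacobian of the cover defined by $\eta$ is isogenous to $\cA_x\times P_x$. This proves our main result.

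\begin{theo}
For every prime $p\ge17$, there is a smooth curve $X$ of genus $3$ over $\overline\FF_p$ with an unramified double cover $Y\to X$ such that $Y$ is a supersingular curve of genus $5$.
\end{theo}

\begin{cor}
The conjecture of Booher and Pries is true: in every odd characteristic there is a smooth supersingular curve of genus $5$ with a fixed-point-free involution.
\end{cor}

Only the primes $3,5,7,11,13$ are not covered by the theorem. The required cover is given by \cite[Theorem 1.2]{BP} for $p\equiv3\pmod4$, and by the explicit examples of \cite[Theorem 1.3]{BP} for $p=5$ and $p=13$.

\end{document}
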